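\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\plo}{p_{\mathsf{lo}}}
\newcommand{\pup}{p_{\mathsf{up}}}

\begin{document}

\title{Cascade Queries for Private Information Retrieval\\ from Coded and Colluding Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval from $N$ servers that store files with an $(N,K)$ MDS code, when any $T$ servers may collude. The capacity $C$ of this problem has been open even for two files. We prove that for two files and all $(N,K,T)$,
\[
2-\frac{(N-K)(N-T+1)}{N^2}\;\le\;\frac1C\;\le\;2-\frac{(N-K)(N-T)}{N(N-1)} .
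\]
This determines $C$ within a factor $1+\frac{1}{2N}$, and so gives its limit for many servers. The left inequality holds for all storage codes and all schemes, linear or not. It is an equality whenever $N$ divides $K(T-1)$. It is also an equality for $(N,K,T)=(4,2,2)$, the case that Sun and Jafar left between $3/5$ and $8/13$: the capacity is $8/13$. The results extend to any number of files when at least half of them are requested. The schemes adapt two devices of cascade codes for distributed storage, namely the concatenation of determinant code segments and the injection of symbols into parity positions. The converse rests on a new entropy inequality.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user download a file from a group of servers without telling them which file it is \cite{chor}. For large files, the main cost is the download. The best ratio of retrieved to downloaded data is called the capacity \cite{sj-pir}.

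Two features of real systems lower the capacity. Servers store coded pieces instead of full copies, and some servers may compare their queries. Each feature is well understood alone. Their joint effect is not, and the difficulty is already present with two files. This paper approaches the joint problem with tools that Elyasi and Mohajer developed for repairing failed storage nodes \cite{cascade}.

\subsection{Problem Formulation and System Model}
We use the model of \cite{sj-mds}. There are $M$ independent files $W_1,\dots,W_M$, each uniform over $\F^L$, and $N\ge2$ servers. Each file is encoded separately into $N$ pieces of $\alpha=L/K$ symbols, any $K$ of which determine it. Server $i$ stores the $i$-th piece of every file.

The user wants the files in a set $\mc P\subseteq[M]$ of size $P$. It draws discrete queries $Q=(Q_1,\dots,Q_N)$, independently of the files. Server $i$ returns an answer $A_i$, which is a function of $Q_i$ and of its stored data. Any public randomness is regarded as part of every query. There are two requirements.
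\begin{enumerate}
\item \textbf{Data Recovery:} The requested files can be decoded from $Q$ and $A=(A_1,\dots,A_N)$, with an error probability that tends to zero as the file size $L\log q$ grows.
\item \textbf{Privacy:} For every set $\mc S$ of $T$ servers, the distribution of $Q_{\mc S}$ is exactly the same for all $\mc P$.
\end{enumerate}
The download $D$ is the expected total length of the (prefix-free) answers, so $D\ge H(A\mid Q)$. The rate is $PL/D$. The \emph{capacity} $C$ is the supremum of the achievable rates over all MDS storage codes and all schemes. The \emph{two-file problem} is the case $M=2$, $P=1$.

\subsection{An Overview of the Related Works}
The earlier results fall into three groups. Table~\ref{tab} compares them with ours.

\noindent\textbf{1. Coding alone or collusion alone:} For $P=1$, the capacity is known when $K=1$ \cite{sj-tpir} and when $T=1$ \cite{bu-coded}. Retrieval of several files was introduced in \cite{bu-multi}, where the case $P\ge M/2$, $K=T=1$ was solved. Schemes for its coded and colluding version appear in \cite{zhang-ge}.

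\noindent\textbf{2. The conjectured formula:} Freij-Hollanti et al.\ \cite{fghk} conjectured a capacity formula for $K+T\le N$. For two files it reads $1/C=1+(K+T-1)/N$. The formula is correct for linear schemes of full support-rank \cite{holzbaur}. See \cite{sun-zhang} for recent work that also allows faulty servers.

\noindent\textbf{3. Two files:} Sun and Jafar \cite{sj-mds} refuted the conjecture with a scheme of rate $3/5$ for $(N,K,T)=(4,2,2)$. They showed that no linear scheme does better on their storage code. Their general upper bound for this case was $8/13$, and they left the capacity open. They did find the two-file capacity for $K=N-1$ and for $(4,2,3)$. Sun, Tao, Xu and Zhang \cite{disguise} achieved rate $(N^2-N)/(N^2+KN-2K)$ for $T=2$, and proved a matching linear converse for $K=2$. They also gave a multi-file version and, using exterior products, a vanishing-error scheme for $T\ge3$.

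The works \cite{sj-mds,disguise} are the closest to ours. Our scheme for general parameters belongs to their family, and it reproduces their rates for $K=N-1$ and for $T=2$. Our main contributions are the converse and the two schemes that meet it.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
Reference & Parameters $(N,K,T)$ & Value of $1/C$ for two files\\ \hline\hline
\cite{sj-tpir}, \cite{bu-coded} & $K=1$ or $T=1$ & exactly $1+(K+T-1)/N$\\ \hline
\cite{sj-mds} & $K=N-1$ & exactly $2-(N-T)/(N^2-N)$\\ \hline
\cite{sj-mds} & $(4,2,2)$ & between $13/8$ and $5/3$\\ \hline
\cite{disguise} & $T=2$ & at most $2-(N-K)(N-2)/(N^2-N)$\\ \hline\hline
This paper & all & known within a factor $1+1/(2N)$\\ \hline
This paper & $N$ divides $K(T-1)$ & exactly $2-(N-K)(N-T+1)/N^2$\\ \hline
This paper & $(4,2,2)$ & exactly $13/8$\\ \hline
\end{tabular}
\vspace{2mm}
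\caption{Results on the two-file problem.}
\label{tab}
\end{table}

\subsection{Notation and Terminologies}
We write $[n]=\{1,\dots,n\}$. Sets are calligraphic, and vectors and matrices are bold. A set used as a subscript selects entries of a tuple. Entropies are in $q$-ary units, and $\binom ab=0$ unless $0\le b\le a$.

In all constructions $q$ is large, and $x_1,\dots,x_N$ are distinct elements of $\F$. The piece of a file held by server $i$ is a column vector $\mb y_i\in\F^\alpha$. In \emph{Reed--Solomon (RS) storage}, the file is a column $\mb w(x)$ of $\alpha$ polynomials of degree less than $K$, and $\mb y_i=\mb w(x_i)$.

We use two standard facts. A nonzero polynomial of degree $\ell$ vanishes at a uniform point with probability at most $\ell/q$ (the Schwartz--Zippel lemma \cite{schwartz}). The average of $H(A_{\mc S})$ over all $s$-subsets of $[N]$ is at least $\frac sN H(A_1,\dots,A_N)$ (Han's inequality \cite{cover}).

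\subsection{Paper Organization}
Section~\ref{sec:main} states the main result. Section~\ref{sec:review} reviews the part of determinant codes that we need. Section~\ref{sec:pair} reduces the design of a scheme to a question about one file. Sections~\ref{sec:cascade}, \ref{sec:single} and \ref{sec:422} give the three constructions, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:disc} discusses the storage code and the remaining questions. Three shorter proofs are placed in the appendices.

\section{Main Result}\label{sec:main}
For $1\le K,T\le N$, define
\begin{align}
\plo=1-\frac{(N-K)(N-T+1)}{N^2},\qquad
\pup=1-\frac{(N-K)(N-T)}{N(N-1)}.
\end{align}

\begin{thm}\label{thm:main}
Let $M/2\le P<M$ and $\theta=(M-P)/P$. Then
\begin{align}
1+\theta\,\plo\;\le\;\frac1C\;\le\;1+\theta\,\pup .
\label{eq:main}
\end{align}
The left inequality is an equality if $N$ divides $K(T-1)$, and also if $(N,K,T)=(4,2,2)$.
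\end{thm}

The two-file problem has $\theta=1$. The next two corollaries are proved in Appendix~\ref{app:cor}.

\begin{cor}\label{cor:limit}
The two bounds in \eqref{eq:main} differ by a factor of at most $1+\frac1{2N}$. If $N\to\infty$ with $K/N\to\kappa$ and $T/N\to\tau$, then the two-file capacity tends to
\[
\frac{1}{1+\kappa+\tau-\kappa\tau}.
\]
\end{cor}

\begin{cor}\label{cor:exact}
The two-file capacity is $8/13$ for $(N,K,T)=(4,2,2)$. It is $2N/(3N+T-1)$ for $K=N/2$ and every odd $T$. The points $(K/N,T/N)$ at which Theorem~\ref{thm:main} is exact are dense in $[0,1]^2$.
\end{cor}

Theorem~\ref{thm:main} does not give the exact capacity for every triple. Both ends of \eqref{eq:main} occur, since the known two-file capacities for $K=1$ and $K=N-1$ lie at the right end.

The theorem follows from Proposition~\ref{prop:inject}, applied to the constructions of Propositions~\ref{prop:cascade}, \ref{prop:single} and \ref{prop:422}, and from the converse in Proposition~\ref{prop:converse}.

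\section{A Review of the Repair Encoders of Determinant Codes}\label{sec:review}
A node of a cascade code \cite{cascade} holds a concatenation of segments. Each segment comes from a determinant code \cite{det,det-helper} with $d$ helpers and some \emph{mode} $m\in\{0,\dots,d\}$, and has $\binom dm$ symbols. During a repair, a helper applies a repair-encoder matrix to each segment. We need this matrix only for a Vandermonde encoder.

\begin{defi}
For $1\le m\le d$, the repair-encoder matrix $\mb\Xi_m(x)$ has rows labeled by the $m$-subsets $\mc I$ of $[d]$ and columns labeled by the $(m-1)$-subsets $\mc J$. If $\mc I=\mc J\cup\{u\}$ and $u$ is the $j$-th smallest element of $\mc I$, its $(\mc I,\mc J)$ entry is $(-1)^jx^{u-1}$. All other entries are zero.
\end{defi}

In the language of \cite{moulin}, this is a contraction in the exterior algebra. We will use it as a \emph{query}, which server $i$ applies to its own data with $x=x_i$. Two properties make it suitable. Its output depends on $x$ with low degree, and any $d$ of these queries look like plain selections of coordinates.

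\begin{prop}\label{prop:det}
Let $1\le m\le d\le N$. There is a $\binom{d-1}{m-1}\times\binom dm$ polynomial matrix $\mb\Phi_m(x)$ that has the same kernel as $\mb\Xi_m(x)^\top$ at every $x\in\F$ and satisfies the following.
\begin{itemize}
\item[(D1)] Every entry has degree at most $d-m$.
\item[(D2)] For every $d$-subset $\mc S\subseteq[N]$, the row vectors of length $\binom dm$ have a basis $\{\mb b_{\mc I}:\mc I\subseteq\mc S,\ |\mc I|=m\}$ such that, for each $i\in\mc S$, the row space of $\mb\Phi_m(x_i)$ is spanned by $\{\mb b_{\mc I}:i\in\mc I\}$.
\end{itemize}
\end{prop}

The proof is in Appendix~\ref{app:det}. By (D2), each $\mb\Phi_m(x_i)$ has full row rank. A segment of mode $0$ has one symbol, and its matrix $\mb\Phi_0$ has no rows.

\section{Query Pairs and Symbol Injection}\label{sec:pair}
The reduction in this section follows \cite{sj-mds}. The treatment of several requested files follows \cite{bu-multi}.

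\subsection{Query Pairs}
Fix a linear MDS storage code with $L=K\alpha=N\beta$, where $\beta$ is an integer.

\begin{defi}
A \emph{query pair} with \emph{interference} $r$ and \emph{defect} $\epsilon$ consists of two random tuples $(\mb V_i)_{i\in[N]}$ and $(\mb U_i)_{i\in[N]}$ of $\beta\times\alpha$ matrices, and of fixed integers $0\le r_i\le\beta$ with sum $r$, such that:
\begin{itemize}
\item[(Q1)] $\mb V_{\mc S}$ and $\mb U_{\mc S}$ have the same distribution whenever $|\mc S|=T$.
\item[(Q2)] With probability at least $1-\epsilon$, the vectors $(\mb V_i\mb y_i)_{i}$ determine the file.
\item[(Q3)] With probability at least $1-\epsilon$, there are $r_i\times\beta$ matrices $\mb F_i$ such that $(\mb F_i\mb U_i\mb y_i)_i$ determines $(\mb U_i\mb y_i)_i$.
\end{itemize}
\end{defi}

The tuple $\mb V$ is used for requested files and $\mb U$ for the others. The following lemma and remark will supply (Q1) and (Q3).

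\begin{lm}\label{lm:orbit}
Let $\mc G$ be a group of invertible $\alpha\times\alpha$ matrices such that $(\mb G\mb y_i)_i$ is a codeword for every codeword $(\mb y_i)_i$ and every $\mb G\in\mc G$. Let $(\bar{\mb V}_i)_i$ and $(\bar{\mb U}_i)_i$ be fixed tuples of rank-$\beta$ matrices that satisfy (Q2) and (Q3). Suppose that for every $T$-set $\mc S$ there is $\mb G_0\in\mc G$ such that $\bar{\mb V}_i$ and $\bar{\mb U}_i\mb G_0$ have the same row space for all $i\in\mc S$. Then there is a query pair with the same interference and with defect $0$.
\end{lm}
\begin{proof}
Draw $\mb G\in\mc G$ and $\mb R_1,\dots,\mb R_N\in GL_\beta(\F)$ uniformly and independently. Put $\mb V_i=\mb R_i\bar{\mb V}_i\mb G$ and $\mb U_i=\mb R_i\bar{\mb U}_i\mb G$. Since $\mb G$ permutes the codewords and each $\mb R_i$ is invertible, (Q2) and (Q3) still hold. For $i\in\mc S$ we have $\bar{\mb V}_i=\mb R_i'\bar{\mb U}_i\mb G_0$ with a fixed invertible $\mb R_i'$. The matrices $\mb R_i\mb R_i'$ and $\mb G_0\mb G$ are again uniform and independent, which gives (Q1).
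\end{proof}

\begin{rem}\label{rem:rs}
Consider RS storage, and let $\mb U_i=\mb R_i\mb\Phi(x_i)$ with invertible $\mb R_i$. Suppose row $l$ of $\mb\Phi(x)$ has degree at most $e_l\le N-K$. Entry $l$ of $\mb\Phi(x)\mb w(x)$ then has degree less than $K+e_l$, so its values at the first $K+e_l$ servers determine it. Hence (Q3) holds with $r_i=|\{l:K+e_l\ge i\}|$ and $r=\sum_{l}(K+e_l)$.
\end{rem}

\subsection{The Injection Process}
By (Q3), only $r$ of the $L$ symbols computed from an unwanted file carry information. The other $L-r$ are parities. The missing symbols of the requested files are injected into these positions.

\begin{prop}\label{prop:inject}
Let $q\ge M$. A query pair with interference $r$ and defect $\epsilon$ gives a private scheme with download $PL+(M-P)r$ and error probability at most $M(\epsilon+L/q)$.
\end{prop}
\begin{proof}
Independently for each file $u$, the user draws $(\mb B_{i,u})_i$ from the law of $\mb V$ if $u\in\mc P$, and from the law of $\mb U$ otherwise. It also draws independent uniform $\beta\times\beta$ matrices $\mb E_{i,u}$. Server $i$ receives the products $\mb E_{i,u}\mb B_{i,u}$. Privacy follows from (Q1).

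Server $i$ applies the $u$-th product to its piece of file $u$. Let $\overline{\mb z}_{i,u}$ be the top $r_i$ entries of the result, and let $\underline{\mb z}_{i,u}$ be the rest. With distinct constants $\gamma_1,\dots,\gamma_M\in\F$, the server sends
\[
\overline{\mb z}_{i,u}\quad(u\in[M]),\qquad\qquad
\sum_{u\in[M]}\gamma_u^{\,l}\,\underline{\mb z}_{i,u}\quad(0\le l<P).
\]
The download is $Mr+P(L-r)$, as claimed.

Take $u\notin\mc P$ and assume the event in (Q3). Let $r'\le r$ be the rank of the map from the file to $(\mb B_{i,u}\mb y_i)_i$. The map from the file to $(\overline{\mb z}_{i,u})_i$ factors through it, and has rank $r'$ when the top rows of each $\mb E_{i,u}$ equal $\mb F_i$. So one of its $r'\times r'$ minors is a nonzero polynomial, of degree at most $L$, in the entries of the $\mb E_{i,u}$. With probability at least $1-L/q$, the top entries therefore determine all $\underline{\mb z}_{i,u}$.

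The user subtracts these terms for all $u\notin\mc P$. A $P\times P$ Vandermonde system then gives $\underline{\mb z}_{i,u}$ for $u\in\mc P$. For each such $u$, all $\mb E_{i,u}$ are invertible with probability at least $1-L/q$, and (Q2) recovers the file. A union bound completes the proof.
\end{proof}

Consequently, query pairs with fixed $L$ and $r$, whose defect vanishes as $q\to\infty$, prove $1/C\le1+\theta r/L$.

\section{$(N,K,T)$ Cascade Query Construction}\label{sec:cascade}
\begin{prop}\label{prop:cascade}
For all $(N,K,T)$, RS storage admits a query pair with $r/L=\pup$ and defect $0$.
\end{prop}
We prove this by checking the conditions of Lemma~\ref{lm:orbit}, with $\mc G=GL_\alpha(\F)$.

\subsection{Cascading the Segments}
Let $\alpha=\binom NK$ and $\beta=\binom{N-1}{K-1}$. Label the unit row vectors $\mb e_{\mc B}$ of length $\alpha$ by the $K$-subsets $\mc B\subseteq[N]$. The rows of $\bar{\mb V}_i$ are the vectors $\mb e_{\mc B}$ with $i\in\mc B$. Each polynomial of the file is then read at $K$ points, so (Q2) holds.

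For the unwanted files, take $d=T$ and concatenate
\[
t_m=\binom{N-T}{K-m}
\]
segments of mode $m$, for $m=0,\dots,T$. Let $\mb\Phi(x)$ be block diagonal, with one block $\mb\Phi_m(x)$ for each segment of mode $m$, and put $\bar{\mb U}_i=\mb\Phi(x_i)$. By Vandermonde's identity, this matrix has $\sum_mt_m\binom{T-1}{m-1}=\beta$ rows and $\sum_mt_m\binom Tm=\alpha$ columns.

\subsection{The Privacy Property}
Fix a $T$-set $\mc S$. Label the $t_m$ segments of mode $m$ by the $(K-m)$-subsets $\mc J$ of $[N]\setminus\mc S$. Let $\mb b_{\mc I,\mc J}$ be the vector $\mb b_{\mc I}$ of (D2), placed in segment $\mc J$. For mode $0$, it is the unit vector of that segment. These vectors form a basis, and $(\mc I,\mc J)\mapsto\mc I\cup\mc J$ is a bijection onto the $K$-subsets of $[N]$. Define $\mb G_0$ by $\mb b_{\mc I,\mc J}\mb G_0=\mb e_{\mc I\cup\mc J}$. For $i\in\mc S$, property (D2) shows that $\bar{\mb U}_i\mb G_0$ and $\bar{\mb V}_i$ have the same row space.

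\subsection{The Parameters}
If $t_m\neq0$, then $T-m\le N-K$. Hence (D1) and Remark~\ref{rem:rs} give (Q3) with
\begin{align*}
r&=\sum_m t_m\binom{T-1}{m-1}(K+T-m)
=K\beta+(T-1)\sum_m\binom{N-T}{K-m}\binom{T-2}{m-1}\\
&=K\beta+(T-1)\binom{N-2}{K-1}
=\beta\left(K+\frac{(T-1)(N-K)}{N-1}\right).
\end{align*}
Dividing by $L=N\beta$ gives $\pup$. This proves Proposition~\ref{prop:cascade}. \hfill$\square$

\begin{ex}\label{ex:633}
For $(N,K,T)=(6,3,3)$ we have $(t_0,t_1,t_2,t_3)=(1,3,3,1)$ and $L=60$. Modes $1$, $2$ and $3$ contribute $15$, $24$ and $3$ to the interference, so $r=42$. The two-file rate is $10/17$, while the formula of \cite{fghk} gives $6/11$.
\end{ex}

\section{An Optimal Construction When $N$ Divides $K(T-1)$}\label{sec:single}
To reach $\plo$, we use one segment with only $d=T-1$ helpers, which lowers the degree in (D1). Property (D2) then covers only $T-1$ servers. To protect against $T$ servers, we replace $\mb\Phi_m(x)$ by a random matrix of the same size and degree. The determinant code serves as the witness that this random matrix behaves well.

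\begin{prop}\label{prop:single}
If $N$ divides $K(T-1)$, then RS storage admits a query pair with $r/L=\plo$ and defect $O(1/q)$. Neither $L$ nor the implied constant depends on $q$.
\end{prop}

If $T=1$ or $K=N$, then $\plo=\pup$ and Proposition~\ref{prop:cascade} applies. Otherwise, set
\[
d=T-1,\qquad m=\frac{Kd}{N},\qquad e=d-m,\qquad \alpha=\binom dm,\qquad\beta=\binom{d-1}{m-1}.
\]
Then $d\beta=m\alpha$ and $N\beta=K\alpha$. Let $\mb V_1,\dots,\mb V_N$ be independent uniform $\beta\times\alpha$ matrices. Let
\[
\mb U_i=\mb R_i\mb\Phi(x_i),
\]
where $\mb\Phi(x)$ is a uniform $\beta\times\alpha$ matrix of polynomials of degree at most $e$, the $\mb R_i$ are uniform in $GL_\beta(\F)$, and all are independent.

\subsection{The Data Recovery Property}
The map from the file to $(\mb V_i\mb y_i)_i$ is square. Its determinant has degree at most $L$ in the entries of $\mb V$. To see that it is nonzero, let polynomial $l$ of the file be read by servers $(l-1)K+1,\dots,lK$ modulo $N$. Every server then reads $\beta$ symbols, and the file is determined. So (Q2) holds with $\epsilon=L/q$.

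Since $e=d(N-K)/N\le N-K$, Remark~\ref{rem:rs} gives (Q3) with
\[
\frac rL=\frac{K+e}{N}=\frac KN+\frac{(T-1)(N-K)}{N^2}=\plo .
\]

\subsection{The Privacy Property}
We first prove (Q1) approximately, and then make it exact.

\begin{lm}\label{lm:close}
For every $T$-set $\mc S$, the total variation distance between $\mb U_{\mc S}$ and $\mb V_{\mc S}$ is at most $T^2\beta/q$.
\end{lm}
\begin{proof}
Given $\beta\times\alpha$ matrices $(\mb B_i)_{i\in\mc S}$, consider the linear system
\begin{align}
\boldsymbol\phi(x_i)=\mb a_i\mb B_i,\qquad i\in\mc S .
\label{eq:system}
\end{align}
The unknowns are a row $\boldsymbol\phi(x)$ of $\alpha$ polynomials of degree at most $e$, and rows $\mb a_i\in\F^\beta$. There are $T\alpha$ equations and $(e+1)\alpha+T\beta=T\alpha+\beta$ unknowns. For $j\in\mc S$, setting $\mb a_j=\mb 0$ leaves a square system. Its determinant $\delta_j$ has degree at most $T\beta$ in the entries of $\mb B_{\mc S}$.

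To show that $\delta_j$ is a nonzero polynomial, take $\mb B_i=\mb\Phi_m(x_i)$. Expand a solution as $\boldsymbol\phi(x)=\sum_{\mc I}\phi_{\mc I}(x)\mb b_{\mc I}$, using (D2) for the $d$-set $\mc S\setminus\{j\}$. The polynomial $\phi_{\mc I}$ vanishes at $x_j$, because $\mb a_j=\mb 0$. By (D2), it also vanishes at the $e$ points $x_i$ with $i\in\mc S\setminus(\mc I\cup\{j\})$. Hence $\boldsymbol\phi=\mb 0$. Each $\mb B_i$ has full row rank, so all $\mb a_i$ are zero too.

Call $\mb B_{\mc S}$ \emph{regular} if all $\delta_j$ are nonzero at $\mb B_{\mc S}$. A uniform tuple is regular with probability at least $1-T^2\beta/q$. For a regular tuple, the solutions of \eqref{eq:system} form a space of dimension $\beta$, and the projection to each $\mb a_j$ is a bijection. Stacking an ordered basis of this space gives a matrix $\mb\Phi(x)$ and invertible matrices $\mb A_i$ with $\mb B_i=\mb A_i^{-1}\mb\Phi(x_i)$. There are $g=|GL_\beta(\F)|\le q^{\beta^2}$ ordered bases, so
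\[
\Pr[\mb U_{\mc S}=\mb B_{\mc S}]\ \ge\ g\cdot q^{-(e+1)\alpha\beta}g^{-T}\ \ge\ q^{-\beta((e+1)\alpha+d\beta)}=q^{-T\alpha\beta}=\Pr[\mb V_{\mc S}=\mb B_{\mc S}].
\]
The distance is therefore at most the probability that $\mb V_{\mc S}$ is not regular.
\end{proof}

The next lemma is in the spirit of the corrections of almost $T$-wise independent or indistinguishable distributions in \cite{agm,bivw}. Its proof is in Appendix~\ref{app:fix}.

\begin{lm}\label{lm:fix}
Let $\mu$ and $\nu$ be distributions on $\Omega^N$, with $\Omega$ finite. Suppose their marginals on every $T$-set are within total variation distance $\delta$. Then there are distributions $\mu'\ge(1-3^N\delta)\mu$ and $\nu'\ge(1-3^N\delta)\nu$ with equal marginals on every $T$-set.
\end{lm}

Apply Lemma~\ref{lm:fix} to the laws of $\mb U$ and $\mb V$. The new laws satisfy (Q1) exactly, and the defect is at most $(L+3^NT^2\beta)/q$. This proves Proposition~\ref{prop:single}. \hfill$\square$

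\begin{ex}
Continuing Example~\ref{ex:633}, we have $(d,m,\alpha,\beta)=(2,1,2,1)$. Each query is one vector in the plane. Six random vectors recover all $L=6$ symbols of a file. Six vectors that depend linearly on $x_i$ produce values of one cubic polynomial, so $r=4$. The two cases look alike to three servers, because all triples of distinct points on a projective line are equivalent. The rate improves from $10/17$ to the capacity $3/5$.
\end{ex}

\section{An Optimal Construction for $(N,K,T)=(4,2,2)$}\label{sec:422}
Here $K(T-1)/N=1/2$, so no single mode fits. We instead store each file in two segments, and let the query inject the second segment into the first. The parities of the first segment then reveal information about the second. As in the array codes of \cite{ye-barg}, the two segments use different evaluation points.

\begin{prop}\label{prop:422}
For $(N,K,T)=(4,2,2)$ and $q\ge4$, some MDS storage code admits a query pair with $L=8$, $r=5$ and defect $0$. Thus $r/L=\plo$.
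\end{prop}
\begin{proof}
Choose $\lambda\notin\{0,1,-1\}$ and put $\lambda'=\lambda+1$. A file consists of four vectors $\mb a,\mb b,\mb f,\mb g\in\F^2$, stored as
\[
\mb y_1=\begin{bmatrix}\mb a\\ \mb f\end{bmatrix},\quad
\mb y_2=\begin{bmatrix}\mb b\\ \mb g\end{bmatrix},\quad
\mb y_3=\begin{bmatrix}\mb a+\mb b\\ \mb f+\mb g\end{bmatrix},\quad
\mb y_4=\begin{bmatrix}\mb a+\lambda\mb b\\ \mb f+\lambda'\mb g\end{bmatrix}.
\]
This code is MDS because $\lambda,\lambda'\notin\{0,1\}$. Define the injection matrices
\[
\mb A_1=\begin{bmatrix}\lambda&-\lambda\\-\lambda'&1\end{bmatrix},\quad
\mb A_2=\begin{bmatrix}\lambda'&-\lambda'\\-\lambda'&1\end{bmatrix},\quad
\mb A_3=\begin{bmatrix}\lambda'&-\lambda\\-\lambda'&1\end{bmatrix},\quad
\mb A_4=\begin{bmatrix}\lambda&-\lambda\\-\lambda&1\end{bmatrix}.
\]
Their determinants are $-\lambda^2$, $-\lambda\lambda'$, $\lambda'(1-\lambda)$ and $\lambda(1-\lambda)$, so all four are invertible. Put
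\[
\bar{\mb U}_i=[\,\mb I\ \ \mb A_i\,],\qquad\bar{\mb V}_i=[\,\mb I\ \ \mb A_i^\top\,].
\]
If $\mb E_{uv}$ is the $2\times2$ matrix with a single $1$ at position $(u,v)$, then
\begin{align}
\mb A_3-\mb A_1=\mb E_{11},\quad \mb A_3-\mb A_2=\mb E_{12},\quad
\mb A_4-\mb A_1=\mb E_{21},\quad \lambda'\mb A_4-\lambda\mb A_2=\mb E_{22}.
\label{eq:units}
\end{align}

\emph{Interference.} Let $\mb u_i=\bar{\mb U}_i\mb y_i$. The parity equations of the first segment cancel $\mb a$ and $\mb b$, and leave
\begin{align*}
\mb u_3-\mb u_1-\mb u_2&=\mb E_{11}\mb f+\mb E_{12}\mb g=(f_1+g_2,\ 0)^\top,\\
\mb u_4-\mb u_1-\lambda\mb u_2&=\mb E_{21}\mb f+\mb E_{22}\mb g=(0,\ f_1+g_2)^\top.
\end{align*}
So $\mb u_1$, $\mb u_2$ and the first entry of $\mb u_3$ determine all the $\mb u_i$. This is (Q3) with $(r_1,r_2,r_3,r_4)=(2,2,1,0)$.

\emph{Data recovery.} Let $\mb v_i=\bar{\mb V}_i\mb y_i$. Transposing \eqref{eq:units} gives
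\begin{align*}
\mb v_3-\mb v_1-\mb v_2&=\mb E_{11}\mb f+\mb E_{21}\mb g=(f_1,\ g_1)^\top,\\
\mb v_4-\mb v_1-\lambda\mb v_2&=\mb E_{12}\mb f+\mb E_{22}\mb g=(f_2,\ g_2)^\top.
\end{align*}
These reveal $\mb f$ and $\mb g$. Then $\mb v_1$ and $\mb v_2$ reveal $\mb a$ and $\mb b$. This is (Q2).

\emph{Privacy.} Let $\mc G$ consist of the matrices $\mathrm{diag}(\mb G,\mb G')$ with $\mb G,\mb G'\in GL_2(\F)$. They map codewords to codewords. Fix two servers $i$ and $j$. Every square matrix is similar to its transpose, so
\[
\mb A_j\mb A_i^{-1}\ \sim\ \mb A_i^{-1}\mb A_j\ \sim\ \mb A_j^\top(\mb A_i^\top)^{-1}.
\]
Choose $\mb G$ with $\mb G^{-1}\mb A_j\mb A_i^{-1}\mb G=\mb A_j^\top(\mb A_i^\top)^{-1}$, and put $\mb G'=\mb A_i^{-1}\mb G\mb A_i^\top$. Then $\mb G^{-1}\mb A_l\mb G'=\mb A_l^\top$ for both $l\in\{i,j\}$. Hence $\bar{\mb V}_l=\mb G^{-1}\bar{\mb U}_l\,\mathrm{diag}(\mb G,\mb G')$, and Lemma~\ref{lm:orbit} applies.
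\end{proof}

\section{The Converse}\label{sec:converse}
\begin{prop}\label{prop:converse}
If $M/2\le P<M$, then $1/C\ge1+\theta\,\plo$. This holds whenever the files are encoded separately and every piece has entropy at most $L/K$, even without the MDS property.
\end{prop}

The proof conditions on the queries and answers of $T-1$ servers. Each remaining server then sees the same query distribution under every demand. We first bound how much the joint entropy of the answers can change when these single-server distributions are fixed.

\subsection{An Entropy Inequality}
\begin{lm}\label{lm:key}
Let $X$ take finitely many values, and let $Y_1,\dots,Y_n$ be functions of $X$. Let $Q$ and $Q'$ be discrete random $n$-tuples, jointly independent of $X$, such that $Q_i$ and $Q_i'$ have the same distribution for each $i$. For functions $f_i$, put $U_i=f_i(Q_i,Y_i)$ and $V_i=f_i(Q_i',Y_i)$. Define
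\[
\rho=H(V\mid Q'),\qquad\zeta=\sum_{i=1}^nH(Y_i\mid V_i,Q'_i).
\]
Then, for every $c\in[0,1]$,
\begin{align}
\rho-H(U\mid Q)\ \le\ (1-c)^2\rho+c^2\zeta .
\label{eq:key}
\end{align}
\end{lm}

We reveal information about $X$ in stages, starting with the parts that the answers expose most. This imitates the Harder--Narasimhan filtration \cite{hn}. Each step uses conditional resampling, a device from \cite{zy} that Tian recently applied to the optimality of determinant codes \cite{tian}.

\begin{proof}
Call $Z$ an \emph{auxiliary} if it takes finitely many values and $(X,Z)$ is independent of $(Q,Q')$. Fix $\delta>0$. An auxiliary $Z$ is \emph{$b$-stable} if
\begin{align}
I(U_i;E\mid Q_i,Z)\le b\,I(Y_i;E\mid Z)+\delta
\label{eq:stable}
\end{align}
for every $i$ and every $E$ such that $(Z,E)$ is an auxiliary. By data processing, a constant is $1$-stable.

\emph{Step 1: stabilization.} We claim that for $b\ge0$, every auxiliary $Z$ extends to a $b$-stable auxiliary $Z'$ with
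\begin{align}
I(U;Z'\mid Q)-I(U;Z\mid Q)\ \ge\ b\,\big(I(X;Z')-I(X;Z)\big).
\label{eq:gain}
\end{align}
Suppose \eqref{eq:stable} fails for some $i$ and $E$. Both sides depend on $E$ only through the joint law of $(Y_i,Z,E)$. We may therefore redraw $E$ from its conditional law given $(Y_i,Z)$, using fresh randomness. After this, $I(X;E\mid Z)=I(Y_i;E\mid Z)$, and so
\[
I(U;E\mid Q,Z)\ \ge\ I(U_i;E\mid Q_i,Z)\ >\ b\,I(X;E\mid Z)+\delta .
\]
Replace $Z$ by $(Z,E)$ and repeat. Each step raises $I(U;Z\mid Q)$ by more than $\delta$, and this quantity is at most $H(X)$. So the process stops. Adding the inequalities of all steps gives \eqref{eq:gain}.

\emph{Step 2: a chain of auxiliaries.} Fix an integer $J\ge1$ and put $b_j=j/J$. Let $Z_J$ be a constant. For $j=J-1,\dots,0$, let $Z_j$ be a $b_j$-stable extension of $Z_{j+1}$ from Step~1. Summing \eqref{eq:gain} and using $I(X;Z_J)=0$ gives
\begin{align}
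H(U\mid Q)\ \ge\ \sum_{j=0}^{J-1}b_j\big(I(X;Z_j)-I(X;Z_{j+1})\big)=\frac1J\sum_{j=1}^JI(X;Z_j).
\label{eq:chain}
\end{align}
Define
\[
g_j=\sum_iH(U_i\mid Q_i,Z_j),\qquad \zeta_j=\sum_iH(Y_i\mid U_i,Q_i,Z_j).
\]
Both are nondecreasing in $j$, and $g_j+\zeta_j=\sum_iH(Y_i\mid Z_j)$. Since $Q_i$ and $Q_i'$ have the same law, neither changes when $(U_i,Q_i)$ is replaced by $(V_i,Q_i')$. In particular $\zeta_J=\zeta$, and
\[
\rho= I(V;Z_j\mid Q')+H(V\mid Q',Z_j)\le I(X;Z_j)+g_j .
\]
Put $\bar g_j=\min(\rho,g_j)$. Then $I(X;Z_j)\ge\rho-\bar g_j$, and \eqref{eq:chain} becomes
\begin{align}
\rho-H(U\mid Q)\le\frac1J\sum_{j=1}^J\bar g_j .
\label{eq:avg}
\end{align}

\emph{Step 3: using stability.} Apply \eqref{eq:stable} with $Z=Z_0$ and $E=Y_i$, and sum over $i$. This gives $g_0\le n\delta$. For $j\ge1$, apply it with $Z=Z_j$ and $E=Z_{j-1}$, and sum over $i$. This gives
\[
g_j-g_{j-1}\le b_j\,(g_j-g_{j-1}+\zeta_j-\zeta_{j-1})+n\delta .
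\]
Let $\Delta_j=\bar g_j-\bar g_{j-1}$. Then $0\le\Delta_j\le g_j-g_{j-1}$, and hence
\begin{align}
\sum_{j=1}^J\Delta_j\le\rho,\qquad\qquad
\sum_{j=1}^J\frac{1-b_j}{b_j}\,\Delta_j\le\zeta+nJ^2\delta .
\label{eq:two}
\end{align}

\emph{Step 4: conclusion.} For $b>0$ we have $1-b\le(1-c)^2+c^2(1-b)/b$, because the difference of the two sides is $(b-c)^2/b$. Together with \eqref{eq:two}, this yields
\[
\frac1J\sum_{j=1}^J\bar g_j=\bar g_0+\sum_{j=1}^J\Big(1-b_j+\frac1J\Big)\Delta_j
\le n\delta+\frac\rho J+(1-c)^2\rho+c^2(\zeta+nJ^2\delta).
\]
Substitute this into \eqref{eq:avg}. Letting $\delta\to0$ and then $J\to\infty$ proves \eqref{eq:key}.
\end{proof}

\subsection{The Proof of the Converse}
\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix a demand $\mc P_0$. Since $M-P\le P$, there is a demand $\mc P_1$ that contains $[M]\setminus\mc P_0$. Let $W$ denote the files in $\mc P_0$, and let $X$ denote the other files. Put $L'=H(X)=(M-P)L$. Let $Y_i$ be the pieces of $X$ at server $i$, so that $H(Y_i)\le L'/K$. For $s\in\{0,1\}$, write $(Q^s,A^s)$ for the queries and answers under $\mc P_s$, and put
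\[
h_s=H(A^s\mid Q^s,W).
\]
We have $D\ge H(A^0\mid Q^0)=I(W;A^0\mid Q^0)+h_0$ and $h_1= I(X;A^1\mid Q^1,W)$. Fano's inequality therefore gives
\begin{align}
D\ge PL+h_0-o(L),\qquad h_1=L'-o(L).
\label{eq:fano}
\end{align}

Fix a set $\mc S$ of $T-1$ servers, and put $n=N-T+1$. By privacy, the joint law of the files, $Q^s_{\mc S}$ and $A^s_{\mc S}$ does not depend on $s$. So $h_{\mc S}=H(A^s_{\mc S}\mid Q^s,W)$ does not depend on $s$ either.

Condition on a value of $(W,Q^s_{\mc S},A^s_{\mc S})$. The law of $X$ is then the same for both demands, and the remaining queries are independent of $X$. For $i\notin\mc S$, privacy of the set $\mc S\cup\{i\}$ shows that $Q_i^0$ and $Q_i^1$ have the same conditional law. Also, the answer of server $i$ is a function of its query and of $Y_i$. Hence Lemma~\ref{lm:key} applies to the $n$ servers outside $\mc S$, with $U_i=A_i^0$ and $V_i=A_i^1$. Average \eqref{eq:key} over the conditioning, and drop $(Q^1_{\mc S},A^1_{\mc S})$ from the conditioning in $\zeta$. The result is
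\begin{align}
h_1-h_0\le(1-c)^2(h_1-h_{\mc S})+c^2\sum_{i\notin\mc S}\big(H(Y_i)-H(A_i^1\mid Q^1,W)\big).
\label{eq:cond}
\end{align}

Now average over $\mc S$. By Han's inequality, the average of $h_1-h_{\mc S}$ is at most $\frac nNh_1$. Moreover, $\sum_{i\in[N]}H(A_i^1\mid Q^1,W)\ge h_1$. Therefore
\[
h_1-h_0\le\frac nN\left[(1-c)^2h_1+c^2\Big(\frac{NL'}{K}-h_1\Big)\right].
\]
Choose $c=K/N$. By \eqref{eq:fano}, the bracket equals $(1-K/N)L'+o(L)$. Hence $h_0\ge\plo L'-o(L)$, and $D\ge PL+\plo(M-P)L-o(L)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:disc}
\subsection{Segmented Storage vs.\ Scalar Storage}
Call the storage \emph{scalar} if each file is an $\alpha\times K$ matrix $\mb W$ and $\mb y_i=\mb W\mb c_i$, where any $K$ of the fixed vectors $\mb c_i\in\F^K$ are independent. Call a scheme \emph{linear} if, given the query, each answer is a linear function of the stored symbols. The code of Section~\ref{sec:422} is not scalar, which is why it can pass the limit $3/5$ of \cite{sj-mds}. That limit, and its extension to $K=2$ in \cite{disguise}, have a counterpart for every $K$.

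\begin{prop}\label{prop:scalar}
Let $T=2$, $K<N$ and $M/2\le P<M$. The supremum of the rates of linear schemes on scalar storage is $1/(1+\theta\,\pup)$.
\end{prop}
\begin{proof}
Propositions~\ref{prop:inject} and \ref{prop:cascade} achieve this rate. For the converse, use the notation of \eqref{eq:fano} and stack the files of $X$ into one matrix $\mb X$. Given $W$ and the query, the answer of server $i$ is equivalent to $\{\mb u\mb X\mb c_i:\mb u\in\mc U_i\}$ for some subspace $\mc U_i$. Thus $h_s$ is the expected dimension of $\sum_i\mc U_i\otimes\mb c_i$ under $\mc P_s$. Let $b$ be the mean of $\dim\mc U_i$, and let $g$ be the mean of $\dim((\mc U_i+\mc U_j)/\mc U_j)$, over the queries and over distinct $i,j$. By privacy, neither depends on the demand.

Take $i$, $j$ and a set $\mc B$ of $K-1$ further servers. Modulo the span of $\{\mb c_l:l\in\mc B\}$, the vectors $\mb c_i$ and $\mb c_j$ are nonzero and proportional. So the dimension is at least $\sum_{l\in\mc B}\dim\mc U_l+\dim(\mc U_i+\mc U_j)$, which gives $h_0\ge Kb+g$. In the other direction, $h_1\le Nb$, and reducing modulo $\mc U_j\otimes\F^K$ gives $h_1\le Kb+(N-1)g$. Hence
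\[
h_0\ge\frac{h_1+(N-2)Kb}{N-1}\ge\frac{N+(N-2)K}{N(N-1)}\,h_1=\pup\,h_1 ,
\]
and \eqref{eq:fano} completes the proof.
\end{proof}

\subsection{The Role of Cascade Codes}
In \cite{cascade}, one structure serves any number of nodes because every $d$ nodes see it in the same way. Here that property becomes privacy, and the redundancy among more than $d$ nodes becomes a saving in download. Injection is used between files, as in \cite{sj-mds}, and between the segments of one file in Section~\ref{sec:422}. One level of injection suffices for our results, so the recursive tree of \cite{cascade} is not needed.

\subsection{Future Work}
Three questions remain. The first is the exact value of $C$ inside \eqref{eq:main} for the other triples, such as $(5,2,2)$. The second is the range $P<M/2$, which includes retrieving one of three files. Our converse does not cover it, since no second demand contains all the remaining files. The third is whether the same rates can be reached with zero error and small fields. Our schemes are perfectly private, but their error probability vanishes only as $q$ grows.

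\appendices

\section{Proof of Corollaries~\ref{cor:limit} and \ref{cor:exact}}\label{app:cor}
We have $\plo\ge(T-1)/N$, and therefore
\[
\pup-\plo=\frac{(N-K)(T-1)}{N^2(N-1)}\le\frac{T-1}{N^2}\le\frac{\plo}{N}.
\]
Since $\theta\plo\le1$, it follows that $\theta(\pup-\plo)\le(1+\theta\plo)/(2N)$. Both $\plo$ and $\pup$ tend to $1-(1-\kappa)(1-\tau)$. This proves Corollary~\ref{cor:limit}.

For $(4,2,2)$ we have $1+\plo=13/8$. If $K=N/2$ and $T$ is odd, then $N$ divides $K(T-1)$ and $1+\plo=(3N+T-1)/(2N)$. Finally, the triples $(N,K,T)=(s^2,as,bs+1)$ with $1\le a,b<s$ satisfy the divisibility condition, and they give a dense set of points $(K/N,T/N)$. This proves Corollary~\ref{cor:exact}. \hfill$\square$

\section{Proof of Proposition~\ref{prop:det}}\label{app:det}
For a column $\mb w=(w_{\mc I})$ indexed by the $m$-subsets of $[d]$, define
\[
a_{\mb w}(z_1,\dots,z_m)=\sum_{\mc I}w_{\mc I}\,\det\big[z_l^{\,u-1}\big]_{l\in[m],\,u\in\mc I}.
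\]
The same definition is used for mode $m-1$, with the empty determinant equal to $1$. Different determinants share no monomial, so $a_{\mb w}=0$ only if $\mb w=\mb 0$. Expansion along the first row gives
\begin{align}
a_{\mb w}(x,z_2,\dots,z_m)=-a_{\mb w'}(z_2,\dots,z_m),\qquad\text{where }\mb w'=\mb\Xi_m(x)^\top\mb w .
\label{eq:laplace}
\end{align}

Each determinant is the product of $\prod_{l<l'}(z_{l'}-z_l)$ and a Schur polynomial. Hence $a_{\mb w}=s_{\mb w}\cdot\prod_{l<l'}(z_{l'}-z_l)$, where $s_{\mb w}$ is symmetric and has degree at most $d-m$ in each variable. As a symmetric polynomial in $z_2,\dots,z_m$, the polynomial $s_{\mb w}(x,z_2,\dots,z_m)$ is specified by $\binom{d-1}{m-1}$ coefficients, one for each multiset of $m-1$ exponents from $\{0,\dots,d-m\}$. These coefficients are linear in $\mb w$ and have degree at most $d-m$ in $x$. Define $\mb\Phi_m(x)\mb w$ to be their list. This gives (D1).

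For any $x\in\F$, the Vandermonde factor remains a nonzero polynomial after the substitution $z_1=x$. So $\mb\Phi_m(x)\mb w=\mb 0$ exactly when $a_{\mb w}(x,z_2,\dots,z_m)=0$. By \eqref{eq:laplace}, this happens exactly when $\mb\Xi_m(x)^\top\mb w=\mb 0$.

For (D2), define $\mb b_{\mc I}$ by $\mb b_{\mc I}\mb w=a_{\mb w}\big((x_l)_{l\in\mc I}\big)$, for the $m$-subsets $\mc I\subseteq\mc S$. These vectors are the rows of the $m$-th compound of the invertible matrix $[x_l^{u-1}]_{l\in\mc S,\,u\in[d]}$, so they form a basis. Now let $i\in\mc S$. The same fact for mode $m-1$, together with \eqref{eq:laplace}, shows that $a_{\mb w}(x_i,z_2,\dots,z_m)$ is zero exactly when it vanishes at $(x_l)_{l\in\mc J}$ for all $(m-1)$-subsets $\mc J\subseteq\mc S$. Its value there is $0$ if $i\in\mc J$, and $\pm\mb b_{\mc J\cup\{i\}}\mb w$ otherwise. Thus $\mb\Phi_m(x_i)$ has the same kernel, and hence the same row space, as the matrix with rows $\{\mb b_{\mc I}:i\in\mc I\}$. \hfill$\square$

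\section{Proof of Lemma~\ref{lm:fix}}\label{app:fix}
Fix an element $o\in\Omega$. For $\mc B\subseteq[N]$, let $\Pi_{\mc B}$ act on signed measures by replacing all coordinates outside $\mc B$ with $o$. Then $\Pi_{\mc B}\Pi_{\mc B'}=\Pi_{\mc B\cap\mc B'}$. Define
\[
\sigma=\sum_{|\mc S|\le T}\ \sum_{\mc B\subseteq\mc S}(-1)^{|\mc S\setminus\mc B|}\,\Pi_{\mc B}(\mu-\nu).
\]
There are at most $3^N$ terms. Each has total mass $0$ and $\ell_1$-norm at most $2\delta$. So the positive and negative parts $\sigma_+$ and $\sigma_-$ have the same mass $\omega\le3^N\delta$.

Let $|\mc R|=T$, and apply $\Pi_{\mc R}$ to $\sigma$. If $\mc S$ has an element $i\notin\mc R$, the inner sum cancels in pairs $\mc B$, $\mc B\cup\{i\}$. The terms with $\mc S\subseteq\mc R$ add up to $\Pi_{\mc R}(\mu-\nu)$, by inclusion and exclusion. Hence $\sigma$ and $\mu-\nu$ have the same marginal on $\mc R$. The distributions
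\[
\mu'=\frac{\mu+\sigma_-}{1+\omega},\qquad\nu'=\frac{\nu+\sigma_+}{1+\omega}
\]
therefore agree on every $T$-set. They satisfy the stated bounds because $1/(1+\omega)\ge1-\omega$. \hfill$\square$

\end{document}
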